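\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dir}{\mathcal D}
\newcommand{\vfi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mm}{\mathsf m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}

\title{Eta Invariants of Dirac Operators on Seifert Fibrations\\ with Fibers of Arbitrary Length and on Stretched 3-Manifolds}
\author{Claude}
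\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} records the asymmetry of the spectrum of a selfadjoint elliptic operator. When the metric moves, the eta invariant of a Dirac operator changes by a local integral and by twice an integer, the spectral flow. This integer is hard to control. Explicit computations are therefore mostly confined to geometries in which it vanishes, or in which the whole spectrum can be listed.

A basic result of the first kind is due to Nicolaescu \cite{N1}. Let $N$ be a circle bundle of degree $\ell\neq0$ over a surface of constant curvature, area $\pi$ and Euler characteristic $\chi\le0$. Give it a connection of constant curvature, a pulled back spin structure, and fibers of length $2\pi r$. Then, \emph{for sufficiently small $r$}, the reduced eta invariant of the Dirac operator is
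\begin{equation}\label{eq:nic}
\xi(\dir_r)=\frac{\ell}{12}-\sign(\ell)\,h_{1/2}+\frac{\ell}{12}(\ell^2r^4-\chi r^2),
\end{equation}
where $h_{1/2}$ is the number of independent positive harmonic spinors on the base. In this paper we remove the restriction on $r$, the curvature assumptions and, for large $r$, the fibration itself.

Let $(N,g)$ be a closed oriented Riemannian 3-manifold and $\vfi$ a 1-form of length one. Define metrics $g_r$ and a function $f$ by
\[
g_r=g+(r^2-1)\,\vfi\otimes\vfi,\qquad \vfi\wedge d\vfi=-2f\,dv_g .
\]
Fix a spin$^c$ structure and a connection $A$ on its determinant line, and let $\dir_r$ be the Dirac operator of $g_r$. In the situation of (\ref{eq:nic}), $\vfi$ is the connection form and $f\equiv\ell$.

Our first goal is an exact formula, valid for every $r>0$, on any Seifert fibration with an invariant metric (Theorem \ref{th:exact}). When $f$ has no zeros, the spectral flow is monotone and is given by the Morse indices of explicit quadratic forms on the base. This determines the exact range of $r$ in which (\ref{eq:nic}) holds.

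Our second and main goal is to evaluate the eta invariant for large $r$. We prove in Theorem \ref{th:main} that, \emph{with no assumption on $N$, $g$, $\vfi$ or $A$},
\begin{equation}\label{eq:intro}
\xi(\dir_r)=\frac{\beta\,r^4}{24\pi^2}\int_Nf^3\,dv_g+O(r^{2+\ve})\qquad\text{for every }\ve>0,
\end{equation}
where
\begin{equation}\label{eq:beta}
\beta=1-3\sum_{n=1}^\infty x_n^2=0.9244\ldots,\qquad x_n=\sqrt{16n^2+1}-4n .
\end{equation}
Thus the term $\ell^3r^4/12$ of (\ref{eq:nic}) becomes $\beta\ell^3r^4/12$ when the fibers are long. No symmetry is needed, the plane field $\ker\vfi$ need not be contact, and $f$ may vanish to any order on any set. The exponent is optimal: (\ref{eq:intro}) is false for $\ve=0$, already on a circle bundle over a torus, where the remainder is $\Omega(r^2\log\log r)$. We do not determine the exact order of the remainder between these two bounds.

The short fiber regime rests on the adiabatic limit theorems of \cite{BC,Dai,Z}. It was extended to Seifert fibrations in \cite{N2,Go}, and to circle bundles over K\"ahler manifolds in \cite{S1}. Bechtluft-Sachs \cite{Be} treats free circle actions with positive scalar curvature. Recently Savale \cite{S2} reached all fiber lengths over Fano manifolds of even complex dimension, by showing that the spectral flow vanishes there. When $f$ is constant, the spectrum on a circle bundle can be read off from the base; see \cite{Hi,SS,Ba,AB,S1}. Gornet and Richardson \cite{GR} express the eta invariant of any Heisenberg 3-manifold as a local term minus an eigenvalue count. The constant $f$ case of Theorem \ref{th:exact} is thus close to these works, and its new content is the case of variable $f$. The limit $r\to\infty$ on contact 3-manifolds was studied by Biquard, Herzlich and Rumin \cite{BHR} for the \emph{signature} operator, which has no spectral flow and whose eta invariant is a Laurent polynomial in $r$. For the Dirac operator the spectral flow is as large as the local term, and we know of no earlier formula like (\ref{eq:intro}) in the absence of symmetry.

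The proof of (\ref{eq:intro}) compares $(N,g_r)$ near each point with a Heisenberg group. The difficulty is that finite propagation speed justifies this comparison only down to a spectral resolution which leaves an error of order $r^3$. We go much further by using the right invariant vector fields and the dilations of the group as approximately conserved quantities. Several tools are borrowed: the smoothed spectral flow formula \cite{Ge}, the Fourier Tauberian method \cite{Ho}, the use of a variable scale near degeneracies \cite{Iv}, and the multiple commutator method of Jensen, Mourre and Perry \cite{JMP}.

The first section fixes the conventions and isolates the local part of the eta invariant. The second treats Seifert fibrations and the example which shows optimality. The third proves (\ref{eq:intro}) and deduces the growth of the spectral flow. Three analytic lemmas are proved in the appendices.

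\tableofcontents

\section{The eta invariant of a stretched metric}

\subsection{Definitions and variational formul\ae}

Let $B$ be a selfadjoint operator of Dirac type on a closed 3-manifold. Its eta invariant $\eta(B)$ is the value at $s=0$ of $\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-s}$, and $\xi(B)=\frac12(\eta(B)+\dim\ker B)$. For a real analytic family $B_s$ we have \cite{APS,Gi}
\begin{equation}\label{eq:var}
\xi(B_1)-\xi(B_0)=SF(B_s)-\frac1{\sqrt\pi}\int_0^1a(\dot B_s,B_s)\,ds .
\end{equation}
Here the spectral flow $SF$ counts $0$ as a positive number, and $a(E,B)$ is the coefficient of $t^{-1/2}$ in the expansion of $\Tr(Ee^{-tB^2})$ as $t\to0$. It is the integral of a density which depends smoothly on finitely many derivatives of the coefficients of $E$ and $B$.

We call a Schwartz function $F$ on $\R$ \emph{band limited} if $\hat F(t)=\int Fe^{it\lambda}d\lambda$ is supported in $[-1,1]$. By finite propagation speed, the kernel $F(B)(\cdot,p)$ is then supported in the unit ball about $p$, and depends only on the coefficients of $B$ in that ball. We also need the following standard estimate.

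\begin{lemma}\label{lem:reg}
For all $n,j\ge0$ there are $m,c$ with the following property. Let $H,E$ be symmetric first order systems on $\R^3$ whose coefficients have bounded derivatives of all orders. Suppose that $M\ge1$ bounds the coefficients of $H$ in $C^m$, and the inverse of its principal symbol on unit covectors. Then for a Schwartz function $F$, the kernel of $\partial_\tau^jF(H+\tau E)|_{\tau=0}$ has $C^n$ norm at most $C_FM^c\|E\|^j_{C^m}$.
\end{lemma}

\begin{proof}
The elliptic estimates bound $(H+i)^{-1}:L^2_s\to L^2_{s+1}$ by a power of $M$. Hence $e^{-itH}$ is bounded on the Sobolev space $L^2_s$ by a power of $M$, uniformly in $t$. Write $F(H)=(H+i)^{-l}\tilde F(H)$ and express $\tilde F(H)$ through the wave group. By the resolvent and Duhamel formul\ae, each $\tau$-derivative costs at most one Sobolev order and a factor $(1+|t|)M^c\|E\|_{C^m}$. For large $l$ we obtain a bound from $L^2_{-n-2}$ to $L^2_{n+2}$, and so a bound on the kernel.
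\end{proof}

The same argument shows that the kernel depends smoothly on any parameters on which $H$ depends smoothly.

\subsection{The differential geometric background}

We take $N$ connected and write $dv=dv_g$, so that $dv_{g_r}=r\,dv$. Let $(\zeta_1,\zeta_2,\zeta_3)$ be a local oriented $g$-orthonormal frame with dual coframe $(\vfi^1,\vfi^2,\vfi)$. The frames $(\zeta_1,\zeta_2,\zeta_3/r)$ identify the spinor bundles of all the $g_r$. Clifford multiplication by these frames is $-i\si_1,-i\si_2,-i\si_3$, where $\si_j$ are the Pauli matrices. The volume form then acts as $-1$, as in \cite{N1}.

In an orthonormal coframe $(e^j)$, the totally antisymmetric part of the spin connection contributes the scalar $\frac14\sum*(e^j\wedge de^j)$ to the Dirac operator, and the rest contributes divergences. Therefore
\begin{equation}\label{eq:dir}
\dir_r=T+\frac1r(\si_3\Pi_3+q)-\frac{rf}2,\qquad T=\si_1\Pi_1+\si_2\Pi_2,
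\end{equation}
where $\Pi_j=-i(\zeta_j+\frac12\operatorname{div}\zeta_j)+A_j$, the real functions $A_j$ come from the connection $A$, and $q=\frac14*(\vfi^1\wedge d\vfi^1+\vfi^2\wedge d\vfi^2)$. In coordinates we always regard spinors as half-densities, so that our operators are symmetric for Lebesgue measure. Reversing the orientation replaces $(\dir_r,f)$ by $(-\dir_r,-f)$.

The model is the Dirac operator of the Heisenberg group $\R^3\ni(y_1,y_2,z)$:
\[
H^b=-i\si_1(\partial_1-by_2\partial_z)-i\si_2(\partial_2+by_1\partial_z)-i\si_3\partial_z-\frac b2,\qquad b\in\R .
\]
Rescaling all three coordinates turns $H^b/\Lambda$ into $H^{b/\Lambda}$. The operator $H^b$ commutes with the involution $(\iota\psi)(y,z)=\si_3\psi(-y,z)$.

The \emph{adapted coordinates} at $p\in N$ are $(y,\theta)\mapsto\exp(\theta\zeta_3)\exp(y_1\zeta_1+y_2\zeta_2)p$. Using finitely many frames, they are defined and bounded in every $C^m$ uniformly in $p$. In them
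\[
\vfi=d\theta+\alpha_1dy_1+\alpha_2dy_2,\qquad \zeta_3=\partial_\theta,\qquad
\zeta_j=\sum_{l=1}^2e_{jl}(\partial_l-\alpha_l\partial_\theta)\quad(j=1,2),
\]
with $e_{jl}(0)=\delta_{jl}$. The rays from the origin in the plane $\theta=0$ are tangent to $\ker\vfi$. So there are smooth functions $h,\gamma_1,\gamma_2$ with
\begin{equation}\label{eq:alpha}
(\alpha_1,\alpha_2)=h(y)(y_2,-y_1)+\theta\,(\gamma_1,\gamma_2).
\end{equation}
On $\theta=0$ the coefficient of $\vfi\wedge d\vfi$ is $-(2h+y\cdot\nabla h)+h\,O(|y|)$. Comparing with $-2f\,dv$ gives
\begin{equation}\label{eq:h}
h(0)=f(p),\qquad|\nabla h(0)|\le C(|f(p)|+|df(p)|).
\end{equation}

\subsection{The local part of the eta invariant}

Fix a real, even, band limited function $\rho$ with $\hat\rho=1$ near $0$, and set
\[
G=1_{[0,\infty)}-1_{[0,\infty)}*\rho .
\]
This function is rapidly decreasing, right continuous and of bounded variation. It is odd away from $0$, $G(0)=\frac12$, and $\hat G$ is bounded and vanishes near $0$. For any function $F$ write $F_\Lambda(\lambda)=F(\lambda/\Lambda)$. Then $G_2-G$ is band limited. We also fix a positive band limited function $w$ with
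\[
w(\lambda)\ge\sup_{|\lambda'|\ge|\lambda|}|G(\lambda')| .
\]
To get one, convolve a rapidly decreasing majorant with a nonnegative band limited function.

\begin{proposition}\label{prop:local}
There are universal functions $\Psi_0,\Psi$ on $\R$ such that, as $r\to\infty$,
\begin{align*}
\xi(\dir_r)&=SF(\dir_s;\,1\le s\le r)+r^4\int_N\Psi_0(f)\,dv+O(r^2),\\
\xi(\dir_r)&=\Tr G_r(\dir_r)+r^4\int_N\Psi(f)\,dv+O(r^2).
\end{align*}
\end{proposition}

\begin{proof}
Put $B_r=\dir_r/r$. The functions $\xi(B_r)$, $SF$ and $\Tr G(B_r)$ have the same jumps, and $G'=-\rho$ away from $0$. By (\ref{eq:var}),
\[
r\frac d{dr}(\xi-SF)=-\frac{a(r\dot B_r,B_r)}{\sqrt\pi},\qquad
r\frac d{dr}\big(\xi-\Tr G(B_r)\big)=-\frac{a(r\dot B_r,B_r)}{\sqrt\pi}+\Tr\big(r\dot B_r\,\rho(B_r)\big).
\]
Both right sides are integrals of densities, which we evaluate at $p$. Put $\epsilon=1/r$ and replace the adapted coordinates $(y,\theta)$ by $(\epsilon y,\epsilon^2z)$. The Jacobian accounts for a factor $r^4$. By (\ref{eq:dir}) and (\ref{eq:alpha}), the operators
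\[
B_r=\epsilon T+\epsilon^2(\si_3\Pi_3+q)-f/2,\qquad r\dot B_r=-\epsilon T-2\epsilon^2(\si_3\Pi_3+q)
\]
now have coefficients which extend smoothly across $\epsilon=0$ on any fixed box. At $\epsilon=0$ they depend only on $f(p)$, and $B_r$ becomes $H^{f(p)}$. Changing $\epsilon$ to $-\epsilon$ conjugates them by $\iota$. By locality and Lemma \ref{lem:reg}, each rescaled density at the origin is a smooth even function of $\epsilon$. It is therefore a universal function of $f(p)$ plus $O(\epsilon^2)$, uniformly in $p$. Now integrate over $N$ and in $r$.
\end{proof}

\section{Seifert fibrations with fibers of arbitrary length}

\subsection{The adiabatic Dirac operator}

In this section $\zeta_3$ generates an effective isometric action of $\R/2\pi\Z$, and the curvature of $A$ has zero contraction with $\zeta_3$. This includes all flat connections and all connections pulled back from the base. The base $\Sigma=N/S^1$ is an orbifold with an arbitrary metric, of Gauss curvature $K$. The function $f$ lives on $\Sigma$, and $\ell=\frac1\pi\int_\Sigma f$ is the degree.

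Use invariant frames. Then $q=0$, and $\Pi_3$ is a global operator which commutes with $T$, $\si_3$ and $f$. The bundle map $e^{2\pi i\Pi_3}$ commutes with the Clifford multiplication and with $T$, so it is a constant $e^{2\pi i\nu}$, $0\le\nu<1$. The spinors split into the eigenspaces $V_k$ of $\Pi_3$, $k\in\nu+\Z$, and $\si_3$ splits $V_k$ as $V_k^+\oplus V_k^-$. On $V_k$ the operator $T$ is a $\Z_2$-graded Dirac operator $T_k$ of $\Sigma$. If $\nu\neq0$ we put $V_0=0$.

Following \cite{N1}, introduce the adiabatic Dirac operator
\[
D_r=\dir_r+rf/2=T+r^{-1}\si_3\Pi_3 .
\]
We recall the argument of \cite[Appendix C]{N1}, which needs no curvature assumption. The operator $\si_3T$ anticommutes with $D_r$, so only $\ker T$ contributes to the eta function. That function is therefore $r^s\sum_{k\ne0}\sign(k)\ind(T_k)|k|^{-s}$, and $\ker D_r=\ker T_0$. Its value $\eta_{ad}$ at $s=0$ does not depend on $r$ and is determined by the Riemann--Roch theorem. For a smooth circle bundle and flat $A$ we have $\ind T_k=-\ell k$, whence
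\[
\eta_{ad}=\ell\left(\nu^2-\nu+\tfrac16\right).
\]
Singular fibers add Dedekind--Rademacher sums, which are computed in \cite{N2}.

\subsection{The eta invariant for all fiber lengths}

Let $SF_k(r)$ be the spectral flow on $V_k$ of the path $B_s=D_r-srf/2$, $0\le s\le1$, and set
\[
L(r)=\frac1{48\pi^2}\int_N(2r^4f^3-r^2fK)\,dv .
\]
If $f>0$, let $n_k^\pm(r)$ be the Morse index on $V_k^\pm$ of the quadratic form
\[
Q_{k,r}(\psi)=\int_N\left(\frac{|T\psi|^2}{|k|+r^2f/2}+\Big(\frac{|k|}{r^2}-\frac f2\Big)|\psi|^2\right)dv,
\]
and put $n(r)=\sum_{k>0}n_k^+(r)+\sum_{k<0}n_k^-(r)+\frac12\big(n_0^+(r)+n_0^-(r)\big)$.

\begin{theorem}\label{th:exact}
(a) For every $r>0$,
\[
\xi(\dir_r)=\tfrac12(\eta_{ad}+\dim\ker T_0)+L(r)+\sum_{|k|\le r^2\max|f|/2}SF_k(r).
\]
In particular $\eta(\dir_r)=\eta_{ad}+2L(r)$ if $r^2\max|f|<2\min(\nu,1-\nu)$.

(b) If $f>0$, then for every $r>0$
\[
\xi(\dir_r)=\tfrac12\eta_{ad}+L(r)-n(r).
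\]
The function $n(r)$ is nondecreasing. There is a least $r_*>0$ with $\ker\dir_{r_*}\ne0$, and the short fiber formula
$\xi(\dir_r)=\frac12(\eta_{ad}-\dim\ker T_0)+L(r)$ holds if and only if $r\le r_*$.
\end{theorem}

\begin{proof}
(a) For a real function $U$, the Lichnerowicz formula gives
\[
(\dir_r+U)^2=\nabla'^*\nabla'+\tfrac14{\rm Scal}-2U^2+(\text{a traceless term}),\qquad\nabla'_X=\nabla_X-U\mathbf c(X).
\]
So the pointwise heat trace of $\dir_r+U$ is $(4\pi t)^{-3/2}\big(2+t(4U^2-{\rm Scal}/6)+\cdots\big)$. Here ${\rm Scal}=2K-2r^2f^2$. Along $B_s$ we have $U=(1-s)rf/2$, so the last term of (\ref{eq:var}) is
\[
\frac1{8\pi^2}\int_0^1\!\!\int_N\frac{rf}2\Big((1-s)^2r^2f^2-\frac{K-r^2f^2}3\Big)r\,dv\,ds=L(r).
\]
On $V_k$ we have $B_s\si_3+\si_3B_s=2k/r-srf\si_3$. This is definite if $|k|>r^2\max|f|/2$, and then $B_s$ has no kernel in $V_k$.

(b) The path $B_s$ is strictly decreasing, so $SF_k(r)=-\sum_{0\le s<1}\dim\ker B_s|_{V_k}$. Let $\pm k\ge0$ and $s>0$. For $\psi\in V_k^\pm$ and $\psi'\in V_k^\mp$, the equation $B_s(\psi+\psi')=0$ reads
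\[
\psi'=\frac{r\,T\psi}{|k|+sr^2f/2},\qquad T\psi'+\Big(\frac{|k|}r-\frac{srf}2\Big)\psi=0 .
\]
Hence $\ker B_s|_{V_k}$ is isomorphic to the null space on $V_k^\pm$ of the form obtained from $Q_{k,r}$ by replacing $f$ with $sf$. This form is strictly decreasing in $s$. For small $s$ its index is $0$ if $k\ne0$, and $\dim(\ker T_0\cap V_0^\pm)$ if $k=0$. By the minimax principle, $SF_k=-n_k^\pm$ for $\pm k>0$. For $k=0$ we average over the two signs and add the contribution of $s=0$, obtaining
\[
SF_0=-\tfrac12\big(n_0^++n_0^-+\dim\ker T_0\big).
\]
The formula follows from (a).

The form $Q_{k,r}$ is nonincreasing in $r$, and strictly decreasing on its null vectors. Thus $n$ is nondecreasing and left continuous, with $n(r+0)-n(r)=\dim\ker\dir_r$. For small $r$ it equals $\frac12\dim\ker T_0$, and it tends to infinity with $r$. This proves the last assertion.
\end{proof}

The case $f<0$ follows by reversing the orientation. When $f$ is a positive constant,
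\begin{equation}\label{eq:count}
n_k^\pm(r)=\#\big\{\lambda\in{\rm spec}\,(T_k^2|_{V_k^\pm})\ ;\ r^2\lambda+k^2<r^4f^2/4\big\}.
\end{equation}
So $r_*^2$ is the minimum of $2f^{-2}\big(\lambda+\sqrt{\lambda^2+k^2f^2}\big)$ over the pairs $(k,\lambda)\ne(0,0)$ which enter $n(r)$. For $f\equiv\ell$ and $r\le r_*$ we recover (\ref{eq:nic}). On the Berger spheres we find Hitchin's value $r_*=4$ \cite{Hi}.

\begin{remark}
An invariant metric whose fibers have varying length is conformal to one of those above. Since $\xi$ is conformally invariant \cite{APS,Hi}, the theorem covers every invariant metric.
\end{remark}

\subsection{Heisenberg manifolds}

\begin{proposition}\label{prop:heis}
Let $f>0$ be constant, and let $N$ be a circle bundle of degree $1$ over a flat torus of area $\pi/f$, with a pulled back spin structure. Then
\[
\xi(\dir_r)=\frac{\beta r^4}{24\pi^2}\int_Nf^3dv+E(r),\qquad E(r)=O(r^2\log r),\qquad\limsup_{r\to\infty}\frac{|E(r)|}{r^2\log\log r}>0 .
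\]
The last inequality remains true if $r$ is restricted to the values with $\ker\dir_r=0$.
\end{proposition}

\begin{proof}
Put $t=r^2f/2$, so that $L(r)=t^2/3$. Since $[\Pi_1,\Pi_2]=-2if\Pi_3$, we have $T_k^2=\Pi_1^2+\Pi_2^2+2fk\si_3$. For $\pm k>0$ its eigenvalues on $V_k^\pm$ are the Landau levels $4f|k|j$, $j\ge1$, each of multiplicity $|k|$. The inequality in (\ref{eq:count}) becomes $k^2+8t|k|j<t^2$, that is, $|k|<tx_j$. Hence
\[
n(r)=2\sum_{j\ge1}\ \sum_{1\le k<tx_j}k+\tfrac12(n_0^++n_0^-),
\]
and the last term is nondecreasing and $O(t)$. We have $\frac1{9j}<x_j<\frac1{8j}$ and $|2\sum_{1\le k<X}k-X^2|\le X$. The inner sum is empty for $j>t$. Thus $n(r)=t^2\sum x_j^2+O(t\log t)$, and Theorem \ref{th:exact}(b) gives the upper bound.

For the lower bound we make many levels cross zero at once. Let $M\ge2$. By Dirichlet's approximation theorem there is a positive integer $t_0\le(100M^2)^M$ such that each $t_0x_j$, $j\le M$, is within $1/(100M^2)$ of an integer. Put $t_1=10Mt_0$. Then $t_1x_j$ is within $1/(10M)<x_j$ of an integer, so the open interval $((t_1-1)x_j,(t_1+1)x_j)$ contains a positive integer. As $t$ goes from $t_1-1$ to $t_1+1$, the function $n$ therefore grows by at least
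\[
2(t_1-1)\sum_{j\le M}x_j\ge\tfrac29(t_1-1)\log M .
\]
Meanwhile $t^2$ varies by $O(t_1)$ on $[t_1-2,t_1+2]$, and $\log\log t_1\le C\log M$. Compare a point of $(t_1-2,t_1-1)$ with a point of $(t_1+1,t_1+2)$, both without harmonic spinors, and let $M\to\infty$.
\end{proof}

\section{The long fiber limit}

We return to arbitrary $(N,g,\vfi,A)$. From now on $r$ is large and $0<\ve<1/100$. Constants $C$ may depend on the geometric data, on $\ve$ and on orders of derivatives, but never on $r$ or on the point $p\in N$.

\subsection{Local spectral measures}

By Proposition \ref{prop:local} it remains to evaluate $\Tr G_r(\dir_r)$. Define positive measures $m_p,m_p^0$ on $\R$ by
\[
m_p(F)=\tr F(\dir_r)(p,p),\qquad m_p^0(F)=\tr F(H^{rf(p)})(0,0),
\]
the first kernel being taken relative to $dv_{g_r}$. With $f$ and $df$ evaluated at $p$, put
\[
\Lambda_p=r|f|+(r|df|)^{1/2}+r^{1/3},\qquad\omega(p)=1+\frac{|df|^2}{|f|+1/r}.
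\]
Since $\Lambda_p\ge r|f|+1$, we have $r^2|df|^2/\Lambda_p\le r\omega(p)$. The weight $\omega$ is almost integrable: an integration by parts gives
\begin{equation}\label{eq:weight}
\int_N\omega\,dv={\rm vol}(N)+\int_N(d^*df)\,\sign(f)\log(1+r|f|)\,dv=O(\log r).
\end{equation}
The next lemma is proved in Appendix A.

\begin{lemma}[Comparison lemma]\label{lem:comp}
(a) For $\Lambda\ge\Lambda_p$, both $m_p$ and $m_p^0$ give $[-\Lambda,\Lambda]$ mass at most $C\Lambda^3$.

(b) There is an absolute constant $c$ such that, for band limited $F$ and $r^{-2\ve}\Lambda_p\le\Lambda\le Cr$,
\[
|m_p(F_\Lambda)-m_p^0(F_\Lambda)|\le C_F\,r^{1+c\ve}\omega(p).
\]
\end{lemma}

\subsection{The small eigenvalues}

Lemma \ref{lem:comp} says nothing about the jump of $G$ at $0$, which is the subject of this subsection. Fix a point $p$ with $f(p)\neq0$ and set
\[
\Lambda=r|f(p)|,\qquad\delta=c_0\min\Big(1,\ |f(p)|^{1/2},\ \frac{|f(p)|}{|df(p)|}\Big),\qquad R=\delta\Lambda .
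\]
The small constant $c_0\le1$ depends only on the geometric data and will be fixed below. If $R\ge1$, then $\Lambda_p\le3\Lambda$ and $|f(p)|\ge1/r$.

\begin{proposition}\label{prop:small}
There is $R_0$, independent of $p$ and $r$, such that if $R\ge R_0$ and $R^\ve\le J\le2R^\ve$, then for $m=m_p$ and for $m=m_p^0$
\[
|m(G_{\Lambda/J})|+m(\{0\})\le C\Lambda^3R^{-2+2\ve}.
\]
\end{proposition}

The proof takes three steps. We call a quantity \emph{negligible} if it is $O(R^{-n})$ for every $n$. Since $G(\lambda)+G(-\lambda)$ is the indicator function of $\{0\}$, we may reverse the orientation if necessary and assume $f(p)>0$.

\medskip
\noindent{\bf Step 1: The normal form.} Put
\[
P_1=-i(\partial_1-y_2\partial_z),\qquad P_2=-i(\partial_2+y_1\partial_z),\qquad P_3=-i\partial_z .
\]
Up to the factor $-i$, the first two span the kernel of $\vfi_0=dz+y_2dy_1-y_1dy_2$. Let $\Omega_R=\{|y|\le R,\ |z|\le R^2\}$ and $\Delta_R(y,z)=(y/R,z/R^2)$.

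Replace the adapted coordinates $(y,\theta)$ by $(\delta y,f(p)\delta^2z)$. By (\ref{eq:alpha}), (\ref{eq:h}) and the choice of $\delta$, the following differences are $O(c_0)$ in every $C^m(\Omega_4)$:
\[
\frac{\vfi}{f(p)\delta^2}-\vfi_0,\qquad\frac f{f(p)}-1,\qquad\delta\zeta_j-iP_j\ \ (j=1,2),\qquad f(p)\delta^2\zeta_3-iP_3 .
\]
Cut off the first difference outside $\Omega_3$, call it $\vfi'$, and consider the contact forms $\vfi_\tau=\vfi_0+\tau\vfi'$. As in the proof of Gray's theorem, define $X_\tau\in\ker\vfi_\tau$ by $d\vfi_\tau(X_\tau,\cdot)=-\vfi'$ on $\ker\vfi_\tau$. This field is $O(c_0)$ in every $C^m$ and vanishes at the origin. Its flow gives new coordinates on $\Omega_2$ in which $\ker\vfi=\ker\vfi_0$, while the other differences remain $O(c_0)$. In particular $\zeta_1,\zeta_2$ are now combinations of $iP_1,iP_2$ alone.

Finally pull back by $\Delta_R$. Note that $\Lambda^{-1}=\delta/R\le c_0$ and $(r\Lambda)^{-1}=f(p)\delta^2/R^2$. By (\ref{eq:dir}), the operator $\dir_r/\Lambda$ coincides on $\Omega_R$ with an operator on $\R^3$ of the form
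\begin{equation}\label{eq:H}
H=H^1+\sum_{l=1}^3(a_lP_l+P_la_l)+a_0,\qquad a_l=\tilde a_l\circ\Delta_R .
\end{equation}
The $\tilde a_l$ are Hermitian matrix functions supported in $\Omega_2$, with $\|\tilde a_l\|_{C^m}\le C_mc_0$.

Let $\|\phi\|_j$ be the sum of the $L^2$ norms of all words of length $\le j$ in $P_1,P_2,P_3$ applied to $\phi$. We have $(H^1+\frac12)^2=\sum P_l^2+2\si_3P_3$. Hence $\|\phi\|_1\le C(\|H\phi\|+\|\phi\|)$ if $c_0$ is small. Commuting with the $P_l$ shows that $\|\phi\|_j$ is equivalent to $\|(H+i)^j\phi\|$, uniformly in $R$. The operator $H$ and its powers are essentially selfadjoint \cite{Ch}, and $e^{-itH}$ is uniformly bounded in each norm $\|\cdot\|_j$.

\medskip
\noindent{\bf Step 2: Two properties of $H$.} The first concerns the generator $W=-i(y\cdot\partial_y+2z\partial_z)$ of the dilations. It is proved in Appendix B, where $c_0$ is fixed.

\begin{lemma}[Smoothness lemma]\label{lem:smooth}
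Let $\phi,\phi'$ be Schwartz, with $\|W^k\phi\|\le C_kb$ and $\|W^k\phi'\|\le C_kb'$ for all $k$. Then the spectral measure of $H$ associated with $\phi,\phi'$ has a smooth density on $(-\frac1{20},\frac1{20})$, and each derivative of this density is $O(bb')$.
\end{lemma}

Let $u$ be one of the two columns of the kernel $w(H)(\cdot,0)$. By locality and Lemma \ref{lem:reg}, it is supported in a fixed box within $\{|y|\le2\}$ and bounded in every $C^m$. It is also the corresponding column of the kernel of $w(\dir_r/\Lambda)$. So for bounded Borel $F$, up to a Jacobian factor $1+O(c_0)$,
\begin{equation}\label{eq:u}
\Lambda^{-3}m_p\big((Fw^2)_\Lambda\big)=\sum_{\text{two columns}}\lan F(\dir_r/\Lambda)u,u\ran .
\end{equation}

We split $u$ according to its frequency $\kappa$ in the variable $z$. Let $\mu_*$ be the power of $2$ in $[R^{-2+\ve},2R^{-2+\ve})$, and let $\mu$ run over the powers of $2$ in $[\mu_*,1]$. Fix $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
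\[
u_{\mu_*}=\chi(P_3/\mu_*)u,\qquad u_\mu=\big(\chi(P_3/\mu)-\chi(2P_3/\mu)\big)u\ \ (\mu_*<\mu<1),\qquad u_1=\big(1-\chi(2P_3)\big)u .
\]
Then $u=\sum u_\mu$, and $u_\mu$ has frequencies $|\kappa|\ge\mu/2$ if $\mu>\mu_*$. The partial Fourier transform of $u$ is bounded, with all derivatives, and $[W,F(P_3)]=2iP_3F'(P_3)$. Therefore
\begin{equation}\label{eq:Wu}
\|W^ku_\mu\|_j\le C_{j,k}\,\mu^{1/2}.
\end{equation}
Set $t_\mu=\mu R^{2-\ve}\ge1$. For large $\mu$ this is far beyond the time $R$ which finite propagation speed would allow. The second property is proved in Appendix C.

\begin{lemma}[Propagation lemma]\label{lem:prop}
If $\mu>\mu_*$ and $|t|\le t_\mu$, then the $L^2$ norm of $e^{-itH}u_\mu$ outside $\Omega_{R/2}$ is negligible.
\end{lemma}

\noindent{\bf Step 3: The Tauberian argument.} Let $\chi_R=\chi_1\circ\Delta_R$, where $\chi_1$ is a smooth cutoff supported inside $\Omega_1$ and equal to $1$ on $\Omega_{1/2}$. The $v_\mu=\chi_Ru_\mu$ are spinors on $N$, and $\sum v_\mu=u$. Let $\mm_{\mu\mu'}$ be the spectral measure of $\dir_r/\Lambda$ associated with $v_\mu,v_{\mu'}$. Let $\tilde\mm_{\mu\mu'}$ be that of $H$ associated with $u_\mu,u_{\mu'}$.

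The commutator $[H,\chi_R]$ is a bounded multiplication operator which vanishes on $\Omega_{R/2}$. By Lemma \ref{lem:prop} and Duhamel's formula, $e^{-it\dir_r/\Lambda}v_\mu-\chi_Re^{-itH}u_\mu$ is negligible when $\mu>\mu_*$ and $|t|\le t_\mu$. Consequently
\begin{equation}\label{eq:agree}
\int e^{-it\lambda}\,d(\mm_{\mu\mu'}-\tilde\mm_{\mu\mu'})\ \text{ is negligible for }\mu>\mu_*,\ |t|\le t_\mu\text{ and all }\mu'.
\end{equation}

We claim that for all $\mu$ and $|a|\le\frac1{40}$,
\begin{equation}\label{eq:window}
\int w\big(t_\mu(\lambda-a)\big)\,d(\mm_{\mu\mu}+\tilde\mm_{\mu\mu})\le CR^{-2+\ve}.
\end{equation}
Both measures have total mass $O(\mu)$, which settles the case $\mu=\mu_*$. By (\ref{eq:Wu}) and Lemma \ref{lem:smooth}, $\tilde\mm_{\mu\mu}$ has density $O(\mu)$ on $(-\frac1{20},\frac1{20})$, so its contribution is $O(\mu/t_\mu)=O(R^{-2+\ve})$. Since $w$ is band limited, (\ref{eq:agree}) transfers this bound to $\mm_{\mu\mu}$. This proves the claim.

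Let $\mu\ge\mu'$. Then $|G(t_\mu x)|\le\min\big(w(t_\mu x),w(t_{\mu'}x)\big)$, and the Cauchy--Schwarz inequality for spectral measures gives
\begin{equation}\label{eq:cs}
\int\big|G\big(t_\mu(\lambda-a)\big)\big|\,d\big(|\mm_{\mu\mu'}|+|\tilde\mm_{\mu\mu'}|\big)\le CR^{-2+\ve}.
\end{equation}
Taking $a=0$, summing over the $O(\log^2R)$ pairs and using (\ref{eq:u}), we get the bound on $m_p(\{0\})$.

Now fix $\chi_0\in C_0^\infty(-\frac1{40},\frac1{40})$ equal to $1$ near $0$. By Lemma \ref{lem:comp}(a) and the rapid decay of $G$, the contribution of $(1-\chi_0(\lambda))G(J\lambda)$ to $\Lambda^{-3}m(G_{\Lambda/J})$ is negligible. In view of (\ref{eq:u}), it remains to integrate
\[
\Gamma(\lambda)=\chi_0(\lambda)\,G(J\lambda)/w(\lambda)^2
\]
against each $\mm_{\mu\mu'}$. By symmetry assume $\mu\ge\mu'$. If $\mu=\mu_*$, the total mass is already $O(R^{-2+\ve})$. Otherwise let $\Gamma'$ be the convolution of $\Gamma$ with $t_\mu\rho(t_\mu\cdot)$. Then
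\[
\Gamma(\lambda)-\Gamma'(\lambda)=\int G\big(t_\mu(\lambda-a)\big)\,d\Gamma(a),
\]
and $\Gamma$ has total variation $O(1)$. By (\ref{eq:cs}), replacing $\Gamma$ with $\Gamma'$ costs $O(R^{-2+\ve})$ for either measure. By (\ref{eq:agree}), $\int\Gamma'd(\mm_{\mu\mu'}-\tilde\mm_{\mu\mu'})$ is negligible. Hence
\[
\int\Gamma\,d\mm_{\mu\mu'}=\int\Gamma\,d\tilde\mm_{\mu\mu'}+O(R^{-2+\ve}).
\]
By Lemma \ref{lem:smooth}, the integral on the right is $\int G(J\lambda)\phi(\lambda)\,d\lambda$, where $\phi$ ranges over a bounded subset of $C_0^\infty(\R)$. It is negligible, by Parseval's formula, because $\hat G$ vanishes near $0$ and $J\ge R^\ve$. Summing over the pairs proves Proposition \ref{prop:small} for $m_p$.

For $m_p^0$ the operator is $H^1$ itself. Lemma \ref{lem:smooth} shows directly that there is no atom at $0$ and that the integral of $\Gamma$ is negligible. \qed

\subsection{The asymptotic formula}

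\begin{theorem}\label{th:main}
Let $(N,g)$ be any closed oriented Riemannian 3-manifold, $\vfi$ any 1-form of length one, and $A$ any spin$^c$ connection. Let $\beta$ be the constant (\ref{eq:beta}). For every $\ve>0$, as $r\to\infty$,
\[
\eta(\dir_r)=\frac{\beta\,r^4}{12\pi^2}\int_Nf^3\,dv+O(r^{2+\ve}),\qquad\dim\ker\dir_r=O(r^{2+\ve}).
\]
In general the first remainder is not $o(r^2\log\log r)$.
\end{theorem}

\begin{proof}
At each point $p$ we choose a scale $\Lambda'\in2^{\Z}r$, with $r^{-2\ve}\Lambda_p\le\Lambda'\le Cr$, such that
\begin{equation}\label{eq:low}
|m_p(G_{\Lambda'})|+|m_p^0(G_{\Lambda'})|+m_p(\{0\})\le Cr^{1+2\ve}\omega(p).
\end{equation}
Suppose first that $f(p)\ne0$ and $R\ge R_0$. Take $\Lambda'=\Lambda/J$ with $J\in[R^\ve,2R^\ve]$. Since $R\le Cr$ and
\[
\Lambda^3R^{-2}=r|f|\delta^{-2}\le Cr\big(|f|+1+|df|^2/|f|\big)\le Cr\omega(p),
\]
Proposition \ref{prop:small} gives (\ref{eq:low}).

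At any other point, the definition of $\delta$ gives $r|f|\le C(r^{1/3}+(r|df|)^{1/2})$. Hence either $\Lambda_p^3\le Cr$, or $\Lambda_p^4\le Cr^2|df|^2$. In both cases $\Lambda_p^3\le Cr\omega(p)$. Take $\Lambda'\in[\Lambda_p,2\Lambda_p)$. Then (\ref{eq:low}) follows from Lemma \ref{lem:comp}(a).

The difference $G_r-G_{\Lambda'}$ is a telescoping sum of $O(\log r)$ functions $\pm(G_2-G)_{\Lambda''}$, with $\Lambda''$ between $\Lambda'$ and $r$. Lemma \ref{lem:comp}(b) applies to each of them. So, with an absolute constant $c$,
\[
|m_p(G_r)-m_p^0(G_r)|+m_p(\{0\})\le Cr^{1+c\ve}\omega(p).
\]
By scaling, $m_p^0(G_r)=r^3\Phi(f(p))$, where $\Phi(b)=\tr G(H^b)(0,0)$. Integrate against $r\,dv$, use (\ref{eq:weight}) and Proposition \ref{prop:local}, and rename $\ve$. We obtain the bound on the kernel, and
\[
\xi(\dir_r)=r^4\int_N(\Phi+\Psi)(f)\,dv+O(r^{2+\ve}).
\]
The function $\Phi+\Psi$ is universal. Proposition \ref{prop:heis} shows that it equals $\beta b^3/(24\pi^2)$ for $b>0$. Reversing the orientation gives the same for $b<0$, and a flat torus gives the value $0$ at $b=0$. The last assertion of the theorem is contained in Proposition \ref{prop:heis}.
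\end{proof}

\begin{corollary}
Under the same assumptions,
\[
SF(\dir_s;\,1\le s\le r)=-\frac{r^4}{8\pi^2}\Big(\sum_{n\ge1}x_n^2\Big)\int_Nf^3\,dv+O(r^{2+\ve}).
\]
If $\int_Nf^3dv\neq0$, in particular if $\vfi$ is a contact form, then $\sum_{1\le s\le r}\dim\ker\dir_s\ge c\,r^4$ for some $c>0$ and all large $r$.
\end{corollary}

\begin{proof}
On the manifolds of Proposition \ref{prop:heis} the spectral flow is $n(1)-n(r)$. So Theorem \ref{th:exact} identifies the function $\Psi_0(b)$ of Proposition \ref{prop:local} as $b^3/(24\pi^2)$ for $b>0$, and the other values follow as above. Subtract the first formula of that proposition from the formula of Theorem \ref{th:main}.
\end{proof}

The existence of some metric with harmonic spinors is due to Hitchin and B\"ar \cite{Hi,Ba}. The corollary shows that stretching any metric along any contact form produces them in abundance.

\appendix
\section{Proof of the comparison lemma}

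Put $M=1+\Lambda_p/\Lambda$ and $b=rf(p)/\Lambda$. Thus $M\le2$ in (a), and $M\le2r^{2\ve}$ in (b). In both cases $\Lambda\ge r^{1/4}$, and
\[
|b|\le M,\qquad r|df(p)|\Lambda^{-2}\le M^2,\qquad r\Lambda^{-3}\le M^3 .
\]
Replace the adapted coordinates $(y,\theta)$ by $(y/\Lambda,z/(r\Lambda))$, and let $H$ be $\dir_r/\Lambda$ in the new coordinates. The volume element of $\Lambda^2g_r$ equals $dy\,dz$ at the origin. We have $(r\Lambda)^{-1}\zeta_3=\partial_z$ and $\Lambda^{-1}\zeta_j=\sum e_{jl}(\partial_l-r\alpha_l\partial_z)$. By (\ref{eq:alpha}) and Taylor's formula,
\begin{align*}
r(\alpha_1,\alpha_2)&=\big(b+r\Lambda^{-2}\nabla h(0)\cdot y\big)(y_2,-y_1)+\Lambda^{-1}z\,(\gamma_1,\gamma_2)(0)+\cdots,\\
e_{jl}&=\delta_{jl}+\Lambda^{-1}\nabla_ye_{jl}(0)\cdot y+\cdots,\\
rf/\Lambda&=b+r\Lambda^{-2}\nabla_yf(0)\cdot y+\cdots,\\
\Lambda^{-1}\Big(\si_1A_1+\si_2A_2+\frac{\si_3A_3+q}r\Big)&=\Lambda^{-1}(\si_1A_1+\si_2A_2)(0)+\cdots .
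\end{align*}
We work on a box $\{|y|\le4,\ |z|\le CM^3\}$, chosen so that its concentric half contains the unit balls about the origin for both $H$ and $H^b$. On this box the omitted terms are
\[
O\big(M^c(r\Lambda^{-3}+\Lambda^{-2}+(r\Lambda)^{-1})\big)
\]
in every $C^m$, with $c$ absolute. The matrix $(e_{jl})$ is close to the identity.

Let $\chi$ be a cutoff for the box, even in $y$ and equal to $1$ near the half box. With $H^0$ the flat operator, put
\[
H_\tau=H^0+\chi\big(H^b+\tau(H-H^b)-H^0\big)\chi,\qquad0\le\tau\le1 .
\]
Its symbol has the triangular form $\sum_{j\le2}\si_j\big(\sum_{l\le2}e'_{jl}\xi_l+b_j\xi_3\big)+\si_3\xi_3$, with $e'$ close to the identity and $|b_j|\le CM^c$. So Lemma \ref{lem:reg} applies, with bounds polynomial in $M$. For band limited $F$ set $\phi(\tau)=\tr F(H_\tau)(0,0)$. By locality,
\[
m_p(F_\Lambda)=\Lambda^3\phi(1),\qquad m_p^0(F_\Lambda)=\Lambda^3\phi(0).
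\]
Taking $F=w$ proves (a).

For (b), put $\gamma^2=r^2|df(p)|^2\Lambda^{-4}+r\Lambda^{-3}$, so that $\gamma\le2M^2$. Since $\Lambda\le Cr$, both $\Lambda^{-2}$ and $(r\Lambda)^{-1}$ are $O(\gamma^2)$. By (\ref{eq:h}), the first order Taylor terms displayed above are $O(M^c\gamma)$. Each of them contributes to $H-H^b$ an operator which is \emph{odd} under conjugation by $\iota$. Hence the odd part of $H-H^b$ is $O(M^c\gamma)$ and its even part is $O(M^c\gamma^2)$.

The operator $H_0$ commutes with $\iota$, and conjugation by $\iota$ preserves the trace of a kernel at the origin. So the odd part does not contribute to $\phi'(0)$. Lemma \ref{lem:reg} now gives $|\phi'(0)|+\sup|\phi''|\le CM^c\gamma^2$, with a larger absolute $c$. Finally
\[
\Lambda^3\gamma^2=r^2|df(p)|^2/\Lambda+r\le2r^{1+2\ve}\omega(p).\qquad\qed
\]

\section{Proof of the smoothness lemma}

We adapt the method of \cite{JMP}, keeping track of uniformity in $R$. Let $U_s\phi(y,z)=e^{-2s}\phi(e^{-s}y,e^{-2s}z)$ and $H(s)=U_sHU_s^{-1}$. The unitary conjugation multiplies $P_1,P_2$ by $e^s$ and $P_3$ by $e^{2s}$, and dilates the coefficients $a_l$. For $|s|\le1$, all $s$-derivatives of $H(s)$ are bounded from $\|\cdot\|_1$ to $L^2$, uniformly in $R$.

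\medskip
\noindent{\bf Step 1: A positive commutator.} For the operator $H^1$, the derivative at $s=0$ is $H^1+\frac12+\si_3P_3$. Moreover
\[
H^1\si_3P_3+\si_3P_3H^1=2P_3^2-\si_3P_3 .
\]
This identity gives
\[
\lan\si_3P_3\psi,\psi\ran\ge2\|P_3\psi\|^2-2\|H^1\psi\|\,\|P_3\psi\|\ge-\tfrac12\|H^1\psi\|^2 .
\]
Therefore
\[
\lan(H^1+\tfrac12+\si_3P_3)\psi,\psi\ran\ge\tfrac14\|\psi\|^2-\tfrac32\|H^1\psi\|^2 .
\]
The terms containing the $a_l$ change $H\psi$ and $H'(0)\psi$ by at most $Cc_0\|\psi\|_1\le Cc_0(\|H\psi\|+\|\psi\|)$. We fix $c_0$ so small that
\begin{equation}\label{eq:mourre}
\lan H'(s)\psi,\psi\ran\ge\tfrac18\|\psi\|^2-4\|H(s)\psi\|^2
\end{equation}
for $s=0$. By conjugation it then holds for all $s$.

\medskip
\noindent{\bf Step 2: A resolvent bound.} Fix $m\ge1$. For a smooth family $X(s)$ put
\[
X_\tau(s)=\sum_{k=0}^{m+1}\frac{(i\tau)^k}{k!}X^{(k)}(s),\qquad\text{so that}\qquad(\partial_\tau-i\partial_s)X_\tau=O(\tau^{m+1}).
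\]
Let $|\lambda|<\frac1{20}$, ${\rm Im}\,\lambda<0$, $|s|\le1$ and $0<\tau\le\tau_0$, where $\tau_0$ is small depending on $m$. If $\psi'=(H_\tau(s)-\lambda)\psi$, then the elliptic estimate gives
\[
\|H(s)\psi\|\le2\|\psi'\|+\tfrac1{10}\|\psi\|,\qquad\|\psi\|_1\le C(\|\psi'\|+\|\psi\|).
\]
Since $H_\tau=H+i\tau H'+O(\tau^2)$, (\ref{eq:mourre}) yields
\[
\|\psi'\|\,\|\psi\|\ge{\rm Im}\lan\psi',\psi\ran\ge\tau\big(\tfrac1{30}\|\psi\|^2-33\|\psi'\|^2\big).
\]
Thus $\|\psi\|_1\le C\|\psi'\|/\tau$. The operator $H_\tau(s)-\lambda$ is invertible at $\tau=0$. By the continuity method it is invertible for all $\tau\le\tau_0$.

\medskip
\noindent{\bf Step 3: Deformation.} Put $\phi(s)=U_s\phi$ and $\phi'(s)=U_s\phi'$. Their $s$-derivatives are $O(b)$ and $O(b')$. Choose $\chi\in C_0^\infty(-1,1)$ with integral $1$, and set
\[
I(\tau)=\int\chi_\tau(s)\,\big\lan(H_\tau(s)-\lambda)^{-m}\phi_\tau(s),\,\phi'_{-\tau}(s)\big\ran\,ds .
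\]
By unitarity $I(0)=\lan(H-\lambda)^{-m}\phi,\phi'\ran$, and by Step 2, $I(\tau_0)=O(bb')$. To compute $I'(\tau)$ we may apply $\partial_\tau-i\partial_s$ to the integrand. Each resulting term has one factor $O(\tau^{m+1})$ and at most $m+1$ resolvents. So $I'(\tau)=O(bb')$, and $I(0)=O(bb')$ uniformly in $\lambda$.

Exchanging $\phi$ and $\phi'$ gives the same bound for ${\rm Im}\,\lambda>0$. Since $m$ is arbitrary, Stone's formula proves the lemma. \qed

\section{Proof of the propagation lemma}

Write $\psi=e^{-itH}u_\mu$ and $\lan t\ran=1+|t|\le2t_\mu$. The propagation speed in $y$ is at most $2$, so $\psi$ is supported in $|y|\le2\lan t\ran$. On this set the speed in $z$ is bounded, so $\psi$ is a Schwartz function. The same holds for the other solutions used below, and this justifies the commutations.

The right invariant operators
\[
Q_1=-i(\partial_1+y_2\partial_z),\qquad Q_2=-i(\partial_2-y_1\partial_z)
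\]
commute with all the $P_l$, and so does $P_3$. Also $[W,P_l]$ is a multiple of $P_l$. By the form (\ref{eq:H}) of the coefficients, for $k\ge1$,
\[
\|\ad_X^k(H)\phi\|_j\le C\varpi^k\|\phi\|_{j+1},\qquad\text{where }\ \varpi=1,\ R^{-1},\ R^{-2}\ \text{ for }\ X=W,\ Q_l,\ P_3-\kappa_0,
\]
and $\kappa_0$ is any real number. We have $X^mH=HX^m+\sum_{k<m}\binom mk\ad_X^{m-k}(H)X^k$. Duhamel's formula and induction on $m$ then give
\begin{equation}\label{eq:moment}
\|X^me^{-itH}\phi\|_j\le C\sum_{k=0}^m(\varpi\lan t\ran)^{m-k}\|X^k\phi\|_{j+m-k}.
\end{equation}

\noindent{\bf Step 1: The frequency stays away from zero.} Put $\lambda=\mu R^{-\ve}=t_\mu R^{-2}$, so $\lambda\ge R^{-2}$. A smooth partition of unity of mesh $\lambda$ in the variable $\kappa$ splits $u_\mu$ into pieces $u^{(n)}$. Each has frequencies within $2\lambda$ of a number $\kappa_n$ with $|\kappa_n|\ge\mu/2$. By the Cauchy--Schwarz inequality,
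\[
\sum_n\|u^{(n)}\|_m\le C\lambda^{-1/2}\|u\|_{m+1}\le CR .
\]
By (\ref{eq:moment}), $\|(P_3-\kappa_n)^me^{-itH}u^{(n)}\|\le C\lambda^m\|u^{(n)}\|_m$. So the part of $\psi$ with frequencies $|\kappa|\le\mu/4$ has norm at most $CR\,(\lambda/\mu)^m=CR^{1-m\ve}$ for every $m$.

Fix a smooth function $\vartheta$ which vanishes near $0$ and equals $1$ for $|\kappa|\ge\frac14$. We have shown that $\psi$ differs negligibly from $\psi^\sharp=\vartheta(P_3/\mu)\psi$.

\medskip
\noindent{\bf Step 2: The variables $y$.} If $\mu\le R^{-1+\ve/2}$, then $t_\mu\le R^{1-\ve/2}$, and the support of $\psi^\sharp$ already lies in $|y|\le4R^{1-\ve/2}$. Suppose $\mu>R^{-1+\ve/2}$, and use
\[
2y_1P_3=P_2-Q_2,\qquad2y_2P_3=Q_1-P_1 .
\]
Since $Q_l$ commutes with $P_3$, we have $\|Q_l^ku_\mu\|_j\le C$. So (\ref{eq:moment}) gives $\|(y_lP_3)^m\psi\|\le C(1+\lan t\ran/R)^m$. The function $\vartheta(\kappa)\kappa^{-m}$ is bounded, and therefore
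\[
\|y_l^m\psi^\sharp\|\le C\mu^{-m}(1+t_\mu/R)^m\le CR^{(1-\ve/2)m}.
\]

\noindent{\bf Step 3: The variable $z$.} We have $2zP_3=W-(y_1P_1+y_2P_2)$. The two terms on the right commute, because $y_1P_1+y_2P_2=-iy\cdot\partial_y$. By (\ref{eq:Wu}) and (\ref{eq:moment}), $\|W^k\psi\|_j\le C\lan t\ran^k$. Since $|y|\le2\lan t\ran$ on the support of $\psi$, it follows that $\|(zP_3)^m\psi\|\le C\lan t\ran^m$.

Under the Fourier transform in $z$, the operator $z$ becomes $i\partial_\kappa$ and $zP_3$ becomes $i\partial_\kappa\kappa$. Hence
\[
z^m\vartheta(P_3/\mu)=\mu^{-m}\sum_{k=0}^m\vartheta_{m,k}(P_3/\mu)\,(zP_3)^k
\]
with fixed bounded functions $\vartheta_{m,k}$. Thus
\[
\|z^m\psi^\sharp\|\le C(t_\mu/\mu)^m=CR^{(2-\ve)m}.
\]
Steps 2 and 3 hold for every $m$. They show that $\psi^\sharp$, and with it $\psi$, is negligible outside $\Omega_{R/2}$. \qed

\begin{thebibliography}{BHR}
\bibitem[AB]{AB} B. Ammann, C. B\"ar, \emph{The Dirac operator on nilmanifolds and collapsing circle bundles}, Ann. Global Anal. Geom. 16 (1998), 221--253.
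\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I--III}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69; 78 (1975), 405--432; 79 (1976), 71--99.
\bibitem[Ba]{Ba} C. B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. 6 (1996), 899--942.
\bibitem[Be]{Be} S. Bechtluft-Sachs, \emph{The computation of $\eta$-invariants on manifolds with free circle action}, J. Funct. Anal. 174 (2000), 251--263.
\bibitem[BC]{BC} J.-M. Bismut, J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. 2 (1989), 33--70.
\bibitem[BHR]{BHR} O. Biquard, M. Herzlich, M. Rumin, \emph{Diabatic limit, eta invariants and Cauchy--Riemann manifolds of dimension 3}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 589--631.
\bibitem[Ch]{Ch} P. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.
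\bibitem[Dai]{Dai} X. Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991), 265--321.
\bibitem[Ge]{Ge} E. Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology 32 (1993), 489--507.
\bibitem[Gi]{Gi} P. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press, 1995.
\bibitem[Go]{Go} S. Goette, \emph{Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, J. Eur. Math. Soc. 16 (2014), 2499--2555.
\bibitem[GR]{GR} R. Gornet, K. Richardson, \emph{The eta invariant on two-step nilmanifolds}, arXiv:1210.8070.
\bibitem[Hi]{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.
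\bibitem[Iv]{Iv} V. Ivrii, \emph{Microlocal Analysis and Precise Spectral Asymptotics}, Springer, 1998.
\bibitem[JMP]{JMP} A. Jensen, E. Mourre, P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.
\bibitem[N1]{N1} L. I. Nicolaescu, \emph{Eta invariants of Dirac operators on circle bundles over Riemann surfaces and virtual dimensions of finite energy Seiberg--Witten moduli spaces}, Israel J. Math. 114 (1999), 61--123.
\bibitem[N2]{N2} L. I. Nicolaescu, \emph{Finite energy Seiberg--Witten moduli spaces on 4-manifolds bounding Seifert fibrations}, arXiv:dg-ga/9711006.
\bibitem[S1]{S1} N. Savale, \emph{Asymptotics of the eta invariant}, Comm. Math. Phys. 332 (2014), 847--884.
\bibitem[S2]{S2} N. Savale, \emph{The eta invariant of a circle bundle on a Fano manifold}, arXiv:2604.07556.
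\bibitem[SS]{SS} J. Seade, B. Steer, \emph{A note on the eta function for quotients of $PSL_2(\R)$ by co-compact Fuchsian groups}, Topology 26 (1987), 79--91.
\bibitem[Z]{Z} W. Zhang, \emph{Circle bundles, adiabatic limits of $\eta$-invariants and Rokhlin congruences}, Ann. Inst. Fourier 44 (1994), 249--270.
\end{thebibliography}

\end{document}
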